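# First order transitions of the two parameter O(N) antiferromagnet in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the cubic lattice O(N) model with competing first and second neighbor couplings has first order transitions at both ends of its antiferromagnetic region:

1. For every $N\ge2$, including O(3), the energy jumps at all low temperatures, and ferromagnetic and stripe states coexist.
2. For large $N$ and a range of weak first neighbor couplings, lowering the temperature produces a fluctuation induced jump of the lattice anisotropy. We compute the transition point and the jump to leading order.

# 1 Introduction

Frustrated vector magnets are natural candidates for new universality classes. They are also the standard examples in which fluctuations are believed to make a transition discontinuous.

Alonso et al. [1] simulated three O(3) antiferromagnets and found first order transitions in all of them. Later simulations, up to 2026, agree [2–5], as does the $4-\varepsilon$ expansion [6]. Thermal selection of collinear states goes back to [7]. Its self-consistent large $N$ form is the nematic bond theory [8], and the role of the cubic invariant for three ordering vectors is familiar from Landau theory [9]. None of these arguments is a proof.

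The closest rigorous results concern nonlinear interactions [10], order by disorder without a discontinuity [11], and the large $N$ limit of unfrustrated models [12, 13]. We know of no earlier proof of a first order transition for the models of [1].

Here we give two such proofs for the two parameter model of [1].

Theorem 1 applies to O(3) itself. It shows that at low temperature the stripe region ends on a first order line, across which the nearest neighbor energy jumps from nearly $1/3$ to nearly $1$. The disordered region seen in [1] therefore does not persist as a phase of intermediate energy.

Theorem 2 treats the temperature driven transition near the face centered cubic (FCC) axis, for large finite $N$. This discontinuity is absent in the spherical model. It comes from a term in the free energy per site of order $1/\log^2N$, against a leading term at least of order $N$. The corresponding transition for $N=3$ remains unproved.

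# 2 Definition of the model

## 2.1 The action

The spins $\sigma_x\in S^{N-1}$ live on a periodic cubic lattice of side $L$ and volume $V=L^3$. As in [1],

$$-S=\beta_1\sum_{\rm nn}\sigma_x\cdot\sigma_y+\tfrac12\beta_2\sum_{\rm nnn}\sigma_x\cdot\sigma_y .$$

Put $\beta=-\beta_2>0$ and $\kappa=\beta_1/\beta$. We identify translation invariant operators with their Fourier symbols, and $\int$ denotes the normalized integral over the Brillouin zone. Let $c_a=\cos k_a$, $s_a=\sin^2(k_a/2)$ and $\bar s_a=1-s_a$. Up to a constant, $S=\beta(\sigma,A\sigma)$ with

$$\begin{aligned}A&=1+\kappa-\kappa\sum_ac_a+\sum_{a<a'}c_ac_{a'}\\&=(4-2\kappa)\bar s_1\bar s_2\bar s_3+(4+4\kappa)s_1s_2s_3+2\kappa(s_1s_2\bar s_3+s_1\bar s_2s_3+\bar s_1s_2s_3).\end{aligned}\tag{1}$$

For $0<\kappa<2$, $A$ vanishes only at the stripe momenta $X_a=\pi e_a$. At $\kappa=0$ the model splits into two FCC antiferromagnets. At $\kappa=2$ the stripes become degenerate with the ferromagnet.

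## 2.2 Observables

Let $w_a(x)=\sigma_x\cdot\sigma_{x+e_a}$. In a translation invariant state we define the energy and the anisotropy by

$$E_1=\tfrac13\sum_a\langle w_a\rangle,\qquad D_a=\tfrac12\big(E_1-\langle w_a\rangle\big).\tag{2}$$

The pressure is $p=\lim V^{-1}\log Z$. A *limit state* is a weak limit of torus measures along a subsequence of $L=n!$, with convergent couplings. It is a Gibbs state invariant under translations and cubic symmetries.

# 3 The method

We follow the chessboard strategy of [11, 14] and use the following standard facts.

**Chessboard estimate** [15, 11]. The action is a sum over unit plaquettes, so the torus measure is reflection positive across planes of sites. Tile the torus by $n$ reflected copies of a box. For an event $\mathcal A$ in the box, let $z(\mathcal A)^n$ be the probability that it occurs in every copy. Then $z$ is subadditive. The probability that $\mathcal A$ occurs in $j$ given copies is at most $z(\mathcal A)^j$.

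**Peierls estimate.** Suppose that any $j$ given sites (or edges) of $\mathbb Z^2$ or $\mathbb Z^3$ are all defective with probability at most $\zeta^j$. For small $\zeta$, any two given sites are then joined by a path without defects with probability $1-O(\zeta)$.

**Convexity** [16]. Translation invariant Gibbs states give subgradients of $p$ in the couplings, and they attain its one-sided derivatives. Their ergodic components are Gibbs states.

**Gaussian inequalities.** A centered Gaussian vector satisfies $\mathbb P(\max_i|Y_i|\le r)\ge\prod_i\mathbb P(|Y_i|\le r)$ (Šidák [17]). Let $Q$ be a quadratic form in standard Gaussians, with operator norm at most $a$ and squared Hilbert–Schmidt norm at most $aV$. Then, for $\delta\le1$ [18],

$$\mathbb P(|Q-\mathbb EQ|>\delta V)\le2e^{-c\delta^2V/a}.\tag{3}$$

The positive constants $c,C$ may change from line to line.

# 4 Results at low temperature

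**Theorem 1.** *Fix $N\ge2$ and $0<\epsilon<1/10$. For every sufficiently large $\beta=-\beta_2$ there is a $\beta_1^c$ with $|\beta_1^c-2\beta|\le\epsilon$ such that:*

*(a) Every translation invariant Gibbs state has $E_1\le\frac13+\epsilon$ if $\beta_1<\beta_1^c$, and $E_1\ge1-\epsilon$ if $\beta_1>\beta_1^c$.*

*(b) At $\beta_1^c$ there are four such states, in which $(\langle w_a\rangle)_a$ is componentwise within $\epsilon$ of $(1,1,1)$, $(-1,1,1)$, $(1,-1,1)$ and $(1,1,-1)$ respectively.*

In this section $A$ is (1) at $\kappa=2$, and $h=\beta_1-2\beta$. Up to a constant,

$$S=\beta(\sigma,A\sigma)-h\sum_{x,a}w_a(x),\qquad(\sigma,A\sigma)=\tfrac14\sum_{x,\,a<a'}|\nabla_a\nabla_{a'}\sigma_x|^2 .$$

At $h=0$ every stack of ferromagnetic planes is a ground state. We must deal with both intermediate angles and intermediate stackings.

## 4.1 Spin wave bounds

**Lemma 1.** *Use surface measure on the spheres, and let $p_*=\frac{N-1}2\int\log(\pi/\beta A)$. As $\beta\to\infty$, uniformly in $|h|\le1$,*

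$$p=p_*+\max(3h,h)+o(1).\tag{4}$$

*For fixed $0<\eta<1$, imposing $1-w_3(x)^2>\eta$ for all $x$ lowers the pressure by at least $c\eta-o(1)$.*

*Proof of the lower bound.* Take $\varepsilon_x=1$ or $\varepsilon_x=(-1)^{x_3}$, so that $A\varepsilon=0$. Restrict to $\sigma_x=(y_x,\varepsilon_x\sqrt{1-|y_x|^2})$, with every component of $y_x$ bounded by $\beta^{-1/3}$. Then $S=\beta(y,Ay)+o(V)$ minus $3hV$ or $hV$ respectively, and surface measure dominates $dy$.

Replacing $A$ by $A+\beta^{-1/6}$ lowers the integral and makes the Gaussian variances at most $\beta^{-5/6}$. By Šidák's inequality the restriction on $y$ then costs $o(V)$. Dominated convergence gives the bound.

*Proof of the upper bounds.* We have $\sum c_a\ge1-A/2$: both sides are affine in each $c_a$, and the inequality holds at $c_a=\pm1$. Hence

$$h\sum w_a\le\max(3h,h)V+\tfrac12(\sigma,A\sigma).$$

Changing $\beta$ by $\frac12$ changes $p_*$ by $o(1)$, so we may take $h=0$. We may also replace $A$ by $A+\beta^{-2}$, at a cost $V/\beta$.

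Call the pairs $e=(x,x+e_3)$ with $x\in4\mathbb Z^3$ dimers. They do not interact with one another. Complete squares, dimers first:

$$(\sigma,(A+\beta^{-2})\sigma)=\sum_e|\sigma_e-m_e|_J^2+\sum_{\text{other }x}d_x|\sigma_x-m_x|^2,\qquad J=\begin{pmatrix}3&-1\\-1&3\end{pmatrix}+\beta^{-2}.$$

Each center $m$ depends only on spins later in the list. Also $0<d_x\le4$ and $\prod_e\det J\prod_xd_x=\det(A+\beta^{-2})$. Since $\int\log A>-\infty$, only $O(V/\log\beta)$ of the $d_x$ are below $\beta^{-1/2}$.

For a compact $n$-dimensional submanifold $\mathcal M$ of a Euclidean space, Laplace's method shows that

$$\sup_m\,(t/\pi)^{n/2}\int_{\mathcal M}e^{-t|y-m|^2}dy$$

is bounded in $t$ and tends to $1$ as $t\to\infty$. Integrate the spins in order. The single sites give at most $e^{o(V)}\prod_x(\pi/\beta d_x)^{(N-1)/2}$.

For a dimer, use the Euclidean structure $J$. Its determinant on the tangent space of the two spheres is $8^{N-2}(9-w_3^2)+o(1)$. A dimer therefore gives at most $(1+o(1))(\pi/\beta)^{N-1}8^{-(N-1)/2}$. Under the restriction there is a further factor $(1+\eta/8)^{-1/2}$. Since $\det J=8+o(1)$, multiplying these bounds proves both claims. ∎

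## 4.2 The transition

*Proof of Theorem 1.* Let $|h|\le\epsilon$ and $\eta=\epsilon^2/8$. Call the slab $\{0,\dots,\ell\}^2\times\{0,1\}$ bad in either of two cases:

- All its vertical edges have $1-w_3^2>\eta$. By Lemma 1, this event has $z\le e^{-\ell^2(c\eta-o(1))}$.
- Some vertical plaquette has $|\nabla_a\nabla_3\sigma|>\beta^{-1/4}$. If this occurs in every slab, then $\frac\beta2(\sigma,A\sigma)\ge c\beta^{1/2}V/\ell^2$. Comparing (4) at $\beta$ and $\beta/2$ gives $z\le e^{C\ell^2-c\beta^{1/2}}$.

Choose $\ell$ large and then $\beta$ large, so that both bounds are as small as we please.

In a good slab $w_3$ varies by at most $4\ell\beta^{-1/4}\le\eta$. Its vertical edges therefore all have $w_3\ge1-2\eta$, or all have $w_3\le-1+2\eta$. Adjacent good slabs of one layer share edges and so have the same sign.

Let $\nu$ be a limit state. The Peierls estimate in the layer gives $\langle w_3(x)w_3(y)\rangle\ge1-4\eta$ whenever $x_3=y_3$. If $Y_n$ is the mean of $w_3$ over $\{0,\dots,n\}^2\times\{0\}$, then $\langle1-Y_n^2\rangle\le4\eta$. There are now two possibilities.

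*(i) $\nu(Y_n<-1+\epsilon/2)\to0$.* Off this event, $1-Y_n\le2(1-Y_n^2)/\epsilon$. Thus $\langle w_3\rangle\ge1-\epsilon$, and by cubic symmetry the same holds in all directions. Call a translation invariant Gibbs state with this property ferromagnetic.

*(ii) This probability exceeds some $q>0$ for infinitely many $n$.* Apply the chessboard estimate to slabs of side $n$. On large tori of the subsequence,

$$\sum_xw_3(x)\le V(-1+\epsilon/2+C/n)$$

with probability at least $q^{V/n^2}$. Lowering the vertical nearest neighbor coupling by $g>0$ therefore raises $p$ by at least $g(1-\epsilon/2-C/n)+n^{-2}\log q$. Let $n\to\infty$ and then $g\to0$. By convexity, some translation invariant Gibbs state has $\langle w_3\rangle\le-1+\epsilon/2$. Call such a state striped.

By (4) and convexity, every translation invariant Gibbs state with $|h|\le\epsilon$ has $3E_1\ge1-o(1)$. A striped state thus has $\langle w_1\rangle,\langle w_2\rangle\ge1-\epsilon$.

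The values of $h$ admitting a ferromagnetic state, and those admitting a striped state, form two closed sets covering $[-\epsilon,\epsilon]$. By (4), $-\epsilon$ is not in the first and $\epsilon$ is not in the second. The sets therefore intersect. A common point gives (b), by cubic symmetry. Monotonicity of subgradients gives (a). ∎

# 5 Results near the FCC axis

Write $\beta=Nb/2$ and $\Lambda=\log N$, and set

$$\alpha=\frac1{2\pi^2}\log\frac1{\kappa\sqrt N},\qquad b_0=\int\frac1{A+1/N}.$$

In the range considered below, $\alpha\asymp\Lambda$ and $b_0\asymp\Lambda^2$. Let $s_*>0$ be the unique maximizer of $6s^2/(e^{-2s}+2e^s-3)$ (see §5.5). Put $t^0=0$ and $t^1=s_*(2,-1,-1)$, and let $t^2,t^3$ be the other permutations of $t^1$.

**Theorem 2.** *Fix $0<\epsilon<1/4$ and a small $\eta>0$. Say that an ergodic Gibbs state has type $i$ if $|b_0D/\alpha-t^i|\le\eta$. For all large $N$ and all*

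$$N^{-1+\epsilon}\le\kappa\le N^{-1/2-\epsilon},$$

*there are $b_-\le b_c\le b_+$, all equal to $(1+o(1))b_0$, such that:*

*(a) For $b_-\le b\le b_+$, the four types carry weight $1-o(1)$ in the ergodic decomposition of every limit state. At $b_-$ this holds for type $0$ alone, and at $b_+$ for types $1,2,3$ alone.*

*(b) At $b_c$, ergodic Gibbs states of all four types coexist.*

In this section constants depend only on $\epsilon$ and $\eta$, and $o(1)$ refers to $N\to\infty$. We take $L\ge2N^{10}$. Momentum sums then differ from the corresponding integrals by $O(N^{-4})$, which is absorbed in all error terms. Also $|V^{-1}\log Z-p|\le CNb/L$, by cutting boundary bonds.

## 5.1 The density of states

Let $n(\mu)$ be the normalized volume of $\{A\le\mu\}$. For small $\mu$, the first two terms in the second line of (1) confine this set to regions $|p_1|\le C\sqrt\mu$, $|p_2p_3|\le C\sqrt\mu$, in suitably shifted and permuted coordinates. Hence

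$$n(\mu)\le C\mu\log(2/\mu),\qquad\mu\le1.\tag{5}$$

Equation (1) also gives $A\ge c\kappa\,{\rm dist}(k,\{X_a\})^2$. With $\mu_*=N^{-1+\epsilon/2}$, the set $\Omega=\{A\le\mu_*\}$ therefore splits into three parts $\Omega_a$, each within $CN^{-\epsilon/4}$ of $X_a$. On $\Omega_1$,

$$A(X_1+p)=(1+o(1))\left[p_1^2+\tfrac14p_2^2p_3^2+\tfrac\kappa2(p_2^2+p_3^2)\right].$$

At fixed $p_3$, the sublevel set of the bracket is an ellipse of area $2\pi(\mu-\kappa p_3^2/2)_+/\sqrt{p_3^2+2\kappa}$. Integrating over $p_3$,

$$\frac{n(\mu)}3=(1+o(1))\frac{\mu}{2\pi^2}\Big[\log\frac{\sqrt\mu}\kappa+O(1)\Big],\qquad\kappa^2\le\mu\le\mu_*.\tag{6}$$

Integration by parts, using (5) and (6), gives $b_0\asymp\Lambda^2$ and

$$\int_{\Omega_a}\frac1{(A+\mu)^2}=(1+o(1))\frac\alpha\mu\qquad\text{for }|\log N\mu|\le20\log\Lambda.\tag{7}$$

We parametrize the temperature by

$$b=\int(A+m)^{-1},\qquad\Lambda^{-5}\le Nm\le\Lambda^{-2}.$$

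By (5), $b=b_0+O(\Lambda\log\Lambda)$.

## 5.2 Gaussian fields

Set $M=\Lambda^{-18}$ and

$$G=\frac1{b(A+m)},\qquad K=\frac1{b(A+M)},\qquad H=G-K .$$

Then $G_{xx}=1$. By (6), $\bar\rho=\int_{\Omega_a}H\ge c$. A Neumann series gives $|K_{xy}|\le CM^{-1}e^{-cM|x-y|}$. Thus $K$ has absolute row sums $\Lambda^{O(1)}$, and its tail beyond distance $R=\Lambda^{20}$ is smaller than any power of $1/N$.

Let $\psi,\omega,\chi$ be independent centered Gaussian fields with $N$ independent components. Their covariances per component are $K/N$, $H1_{\Omega^c}/N$ and $H1_\Omega/N$. Put $\xi=\omega+\chi$ and $\phi=\psi+\xi$. Write $\chi=\sum_a(-1)^{x_a}\chi_a$, where the term $a$ has its spectrum in $\Omega_a$. The $\chi_a$ are independent.

Use the single spin measure $\delta(|\sigma|^2-1)d\sigma$, and let $\Delta=N^31_{[1,1+N^{-3}]}$. Polar coordinates show that the partition function restricted to an event $\mathcal A$ is

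$$Z(\mathcal A)=e^{V(q+O(1/N))}\,\mathbb E\Big[1_{\mathcal A}\prod_x\Delta(|\phi_x|^2)\Big],\qquad q=\frac{Nbm}2+\frac N2\int\log\frac{2\pi G}N,\tag{8}$$

where $\mathcal A$ is evaluated on $\sigma_x=\phi_x/|\phi_x|$.

**The gain from anisotropy.** From now on $d,t\in\mathbb R^3$ have zero sum and $d=\alpha t/b$. For $|d|\le\Lambda^{-1/2}$ define

$$H^d_{xy}=H_{xy}+\sum_ad_a(-1)^{x_a-y_a},\qquad\tau^d_{xy}=2K_{xy}(K_{xy}+2H^d_{xy}),\qquad U(d)=-\tfrac12\int\log\tau^d .$$

The kernel $\tau^d$ plays the role of the bubble in [8].

As symbols, $\tau^0=2K*(K+2H)\ge c/b$. Keeping only $\Omega_a$ in the convolution shows that $g_a(k)=4K(k+X_a)/\tau^0(k)$ is bounded by $C$. Hence $\tau^d=\tau^0(1+\sum d_ag_a)\ge\tau^0/2$. Expanding the logarithm and using cubic symmetry,

$$U(d)-U(0)=\tfrac u2|d|^2+O(|d|^3),\qquad u=\tfrac14\int(g_1-g_2)^2 .$$

On a fixed open set, $|K(k+X_1)-K(k+X_2)|\ge c/b$. By (5), $\int\tau^0\le4K_{xx}\le C(\log\Lambda)^2/b$. Markov's inequality therefore gives $c(\log\Lambda)^{-4}\le u\le C$. Set

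$$\gamma=\frac{u\alpha^2}{2b^2}\ge\Lambda^{-5/2},\qquad\theta=\frac{Nmb^2}{u\alpha}.$$

Then

$$U(d)-U(0)=(1+o(1))\gamma|t|^2.\tag{9}$$

The function $\theta$ is continuous in $m$. It tends to $0$ at the lower end of the range of $m$ and to $\infty$ at the upper end. From here on we keep $\theta$ in a fixed compact subset of $(0,\infty)$.

**The cost of anisotropy.** We have $1/H=b(A'+m)$ with $A'=A+(A+m)^2/(M-m)$. For $|s|\le10\log\Lambda$, reweight $\chi_a$ by $e^{j\|\chi_a\|^2}$, where $j=\frac12Nbm(1-e^{-s})$. This replaces $A'+m$ by $A'+me^{-s}$.

For these masses (7) also holds with $A'$ in place of $A$. Integrating it once and twice in $\mu$ gives

$$\begin{aligned}\mathbb E_s|\chi_a(x)|^2&=\bar\rho+(1+o(1))\,\alpha s/b,\\V^{-1}\log\mathbb E\,e^{j(\|\chi_a\|^2-V\bar\rho)}&=(1+o(1))\,\gamma\theta\,(1-e^{-s}-se^{-s}).\end{aligned}\tag{10}$$

Note that $jd_a=\gamma\theta(1-e^{-s})t_a$.

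Let $\Pi(t)$ be the probability that $\|\chi_a\|^2/V=\bar\rho+d_a+O(N^{-c})$ for all $a$. Chernoff's bound gives

$$-\frac{\log\Pi(t)}{V\gamma\theta}\ge\begin{cases}\sum_a(e^{-t_a}-1)-o(1),&t\text{ bounded},\\[2pt]\min(e^{|t|/5},\Lambda^{10}),&|t|\ge C.\end{cases}\tag{11}$$

For the first line take $s=t_a$ for each $a$. For the second use only the smallest coordinate, which is at most $-|t|/\sqrt6$, and take $s=-\min(|t|/5,10\log\Lambda)$.

## 5.3 The spin length constraint

Call $(\psi,\xi)$ *regular* on a set $\Gamma$ if, for $x,y\in\Gamma$ with $|x-y|\le R$, the products $\psi_x\cdot\psi_y$, $\psi_x\cdot\xi_y$, $\xi_x\cdot\xi_y$ are within $N^{-\epsilon/20}$ of $K_{xy}$, $0$, $H^d_{xy}$ respectively. In particular $|\psi_x|,|\xi_x|\le2$ on $\Gamma$. For fixed $\xi$ put

$$P_\Gamma(\xi)=\mathbb E_\psi\Big[1_{\rm regular}\prod_{x\in\Gamma}\Delta(|\phi_x|^2)\Big],\qquad v_x=\sqrt N\,(|\xi_x|^2+K_{xx}-1).$$

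**Lemma 2.** *Let $|d|\le\Lambda^{-1/2}$, and let $\tau$ be the restriction of $\tau^d$ to $\Gamma$. Then*

$$P_\Gamma\le(N/2\pi)^{|\Gamma|/2}(\det\tau)^{-1/2}e^{N^{-c}V}.$$

*Suppose that $\Gamma$ is the whole torus. Suppose also that, with $\psi$-probability at least $\frac12$, the pair is regular with half the tolerance and $\max_x\big||\phi_x|^2-1\big|\le N^{-2/5}$. Then*

$$P_\Gamma\ge(N/2\pi)^{V/2}(\det\tau)^{-1/2}e^{-(v,\tau^{-1}v)-N^{-c}V}.$$

*Proof.* We use a counting argument of Kac–Rice type. All fields and matrices are restricted to $\Gamma$. Let $\lambda$ range over the cube $\mathcal B=\{\|\lambda\|_\infty\le N^{-1/3}\}$, and regard it also as a diagonal matrix. Define $\psi^\lambda$ and $F$ by

$$\psi+2\xi=(1+K\lambda)(\psi^\lambda+2\xi),\qquad F_x(\lambda)=|\psi^\lambda_x+\xi_x|^2 .$$

Then

$$\frac{\partial F_x}{\partial\lambda_y}=-2\big[(1+K\lambda)^{-1}K\big]_{xy}\,(\psi^\lambda_x+\xi_x)\cdot(\psi^\lambda_y+2\xi_y).$$

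If one $\psi^\lambda$ is regular, all the others differ from it by $N^{-1/3}\Lambda^{O(1)}$ in supremum norm. Throughout $\mathcal B$, the matrix $F'+\tau$ then has absolute row and column sums at most $N^{-c}$. Since $\tau\ge c/b$, the symmetric part of $F'$ is negative definite. So $F$ is injective on $\mathcal B$, and $|\det F'|=e^{O(N^{-c}V)}\det\tau$. The area formula gives

$$\mathcal N(\psi):=\int_{\mathcal B}1_{\{\psi^\lambda\text{ regular}\}}\,|\det F'|\prod_x\Delta(F_x)\,d\lambda\le1 .$$

Take the expectation and, at fixed $\lambda$, change variables from $\psi$ to $\varphi=\psi^\lambda$. With $W=\varphi+2\xi$ we have $\psi=\varphi+K\lambda W$. The Jacobian and the change in the Gaussian density together contribute the exponential of

$$N\log\det(1+K\lambda)-N\sum_x\lambda_x\,\varphi_x\cdot W_x-\frac N2\sum_{x,y}\lambda_xK_{xy}(W_x\cdot W_y)\lambda_y .$$

On the support of the integrand:

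- $\varphi_x\cdot W_x=1-|\xi_x|^2+O(N^{-3})$.
- $W_x\cdot W_y=K_{xy}+4H^d_{xy}+O(N^{-c})$ for $|x-y|\le R$.
- $\log\det(1+K\lambda)=\sum K_{xx}\lambda_x-\frac12\sum K_{xy}^2\lambda_x\lambda_y+O(N^{-c}\|\lambda\|^2)$.

Consequently, in the sense of two-sided bounds,

$$\mathbb E\mathcal N=P_\Gamma\,\det\tau\;e^{O(N^{-c}V)}\int_{\mathcal B}\exp\Big[\sqrt N(v,\lambda)-\frac N2\big(1+O(N^{-c})\big)(\lambda,\tau\lambda)\Big]d\lambda.\tag{12}$$

To bound this integral below, symmetrize in $\lambda$ to drop the linear term. The remaining Gaussian has variances at most $Cb/N$. By Šidák's inequality the integral is at least $(2\pi/N)^{|\Gamma|/2}(\det\tau)^{-1/2}e^{-N^{-c}V}$. Together with $\mathcal N\le1$, this proves the first claim.

For the second claim, the symbol $\tau^d$ is at least $c/b$, and its derivatives up to order four are $\Lambda^{O(1)}$. Hence $\tau^{-1}$ has absolute row sums $\Lambda^{O(1)}$. On the stated event, every $\psi^\lambda$ is regular. Moreover, for every $y\in[1,1+N^{-3}]^V$, the map

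$$\lambda\mapsto\lambda+\tau^{-1}(F(\lambda)-y)$$

is a contraction of $\mathcal B$ into itself. So $F$ takes the value $y$, and $\mathcal N=1$. Thus $\mathbb E\mathcal N\ge\frac12$. Extending the integral in (12) to $\mathbb R^V$ finishes the proof. ∎

## 5.4 Restricted free energies

Let $\ell=\lfloor N^{\epsilon/8}\rfloor$ and $B=\{0,\dots,\ell\}^3$. Define $D(B)$ by (2), with averages over the edges of $B$ in place of expectations. It is invariant under the reflections of $B$. Let $\mathcal L_d$ be the event that $|D(B')-d|\le1/\ell$ for every block $B'$ of the tiling by $B$. Put

$$p_0=q+\tfrac12\log\frac N{2\pi}+U(0),\qquad f_\theta(t)=\theta\sum_a(e^{-t_a}-1)-|t|^2 .$$

**Lemma 3.** *Uniformly in $t$, and in $L\ge2N^{10}$ divisible by $2\ell$,*

$$V^{-1}\log Z(\mathcal L_d)\le p_0-\gamma\big[\min(f_\theta(t),1)-o(1)\big],\qquad p\ge p_0-\gamma\big[\min f_\theta+o(1)\big].$$

*Proof of the upper bound.* Write $f\simeq g$ when $V^{-1}\sum_x|f(x)-g(x)|\le N^{-\epsilon/8}\Lambda^{O(1)}$.

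*Step 1: concentration.* The covariances of $\psi$ and $\omega$ have norm at most $N^{-\epsilon/2}$ and trace at most $V$. Apply (3), with $\delta=N^{-\epsilon/8}$, to $\sum_x\pm f_x\cdot g_{x+r}$, where $f,g\in\{\psi,\omega\}$ and $|r|\le R$. Summing over the $2^V$ choices of sign shows that $f_x\cdot g_{x+r}\simeq\mathbb Ef_x\cdot g_{x+r}$, except with probability $\exp(-cN^{\epsilon/4}V)$.

On the support of $\prod\Delta$, this implies $\|\chi\|^2\le9V$. Given such a $\chi$, the sum $\sum\pm f_x\cdot\chi_{x+r}$ is Gaussian with variance at most $9N^{-\epsilon/2}V$. So $f_x\cdot\chi_{x+r}\simeq0$, with the same bound on the exceptional probability. Since $\prod\Delta\le N^{3V}$, the exceptional events are negligible in (8).

*Step 2: the event $\mathcal L_d$ fixes the weights of the $\chi_a$.* The spectral support of $\chi_a$ gives

$$\|\chi_a(\cdot+r)-\chi_a\|\le C|r|N^{-\epsilon/4}\sqrt V .$$

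Thus $\rho_{aa'}=\chi_a\cdot\chi_{a'}$ is unchanged, in the sense of $\simeq$, by shifts up to $2\ell$. Let $G'=K+H1_{\Omega^c}$. For $|r|\le R$,

$$\phi_x\cdot\phi_{x+r}\simeq G'_{0r}+\sum_{a,a'}(-1)^{x_a+x_{a'}+r_{a'}}\rho_{aa'}(x).$$

Take $r=0$, where the left side is $1+O(N^{-3})$, and compare the eight sites of a unit cube. This gives $\rho_{aa'}\simeq0$ for $a\ne a'$, and $\sum\rho_{aa}\simeq3\bar\rho$.

Next take $r=e_a$. This gives $w_a\simeq{\rm const}-2\rho_{aa}$, with a constant independent of $a$. On $\mathcal L_d$ we conclude that $\rho_{aa}\simeq\bar\rho+d_a$. In particular, the event defining $\Pi(t)$ occurs, and $\xi_x\cdot\xi_{x+r}\simeq H^d_{0r}$.

*Step 3: summation.* If $|t|>50\log\Lambda$, then (11) gives $\Pi(t)\le e^{-\Lambda^7V}$. This suffices, since $\prod\Delta\le N^{3V}$ and $U(0)\ge-C$.

Otherwise $|d|\le\Lambda^{-1/2}$. By Markov's inequality, $(\psi,\xi)$ is regular on a set $\Gamma$ that omits at most $N^{-c}V$ sites. Sum over such sets, bound $\Delta$ by $N^3$ outside $\Gamma$, and apply Lemma 2 at fixed $\xi$. Fischer's determinant inequality gives $\det\tau^d\le4^{V-|\Gamma|}\det\tau$. These operations cost $e^{N^{-c}V}$, so up to the negligible events

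$$Z(\mathcal L_d)\le\Pi(t)\exp\big(V[p_0+U(d)-U(0)+N^{-c}]\big).$$

Now use (9) and (11).

*Proof of the lower bound.* It is enough to work at $L=2N^{10}$. Let $t$ minimize $f_\theta$. By (10), we can reweight each $\chi_a$, with a parameter $s=t_a+o(1)$, so that $\mathbb E|\chi_a(x)|^2=\bar\rho+d_a$. The reweighted $\xi$ has covariance $\widetilde H/N$, with $\widetilde H\le CH$ as symbols. For $|x-y|\le R$, $\widetilde H_{xy}$ is within $CRN^{-\epsilon/4}$ of $H^d_{xy}$. Its diagonal is $1-K_{xx}$.

Every scalar product of the fields is a mean of $N$ independent Gaussian products with bounded variances. The volume is polynomial in $N$. Hence, with probability $1-o(1)$, all these products are within $N^{-0.45}$ of their expectations.

With probability $1-o(1)$, therefore, $\xi$ satisfies the hypothesis of the second part of Lemma 2. By (10), the density of the original law with respect to the reweighted one is then

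$$\exp\Big(-V\gamma\theta\Big[\sum_a(e^{-t_a}-1)+o(1)\Big]\Big).$$

It remains to show that $(v,\tau^{-1}v)=o(\gamma V)$ with probability at least $\frac12$. The covariance of $v$ is $2\widetilde H_{xy}^2$, so

$$V^{-1}\mathbb E(v,\tau^{-1}v)\le C\iint\frac{H(k)H(k')}{\tau^0(k+k')}+O(1/N).$$

Let $r=\Lambda^{-6}$ and $\Sigma=\{A\le r^2\}$. Outside $\Sigma$ we have $H\le GM/r^2$. Pairs with $k$ or $k'$ outside $\Sigma$ thus contribute at most $Cb\Lambda^{-6}$.

The function $\sqrt A$ is Lipschitz, because $A\ge0$ has bounded second derivatives. For $k\in\Sigma$ it follows that

$$\tau^0(k+k')\ge4(K*H)(k+k')\ge\frac c{br^2}\int_{|k''-k'|\le r}H(k'').$$

By (5), $\Sigma$ can be covered by $Cr^{-1}\log(1/r)$ sets of diameter $r$. The integral over $k\in\Sigma$ and $k'$ in one such set is at most $Cbr^2$.

The total is at most $\Lambda^{-3}=o(\gamma)$. Markov's inequality, Lemma 2, (8) and (9) now give the bound. ∎

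## 5.5 The transition

*Proof of Theorem 2.* We first find the minima of $f_\theta$. The ratio $|t|^2/\sum(e^{-t_a}-1)$ tends to $2$ at the origin and to $0$ at infinity. It exceeds $2$ at $t=s(2,-1,-1)$ for small $s>0$. Hence it attains a maximum $\theta_*>2$.

At a maximizer, $\theta_*e^{-t_a}+2t_a$ is independent of $a$. This function of $t_a$ is strictly convex, so two coordinates agree. Thus $t$ is a permutation of $s(2,-1,-1)$. Comparing $s$ with $-s$ shows that $s>0$.

The function $\theta_*(e^{-2s}+2e^s-3)-6s^2$ has a strictly convex second derivative. It therefore has at most four zeros, counted with multiplicity. The origin and each maximizer are double zeros, so $s=s_*$ is unique. We conclude that $f_{\theta_*}\ge0$, with zeros exactly at $t^0,\dots,t^3$.

By continuity there are $\eta',c_1>0$ with the following properties. For $|\theta-\theta_*|\le\eta'$,

$$\min(f_\theta(t),1)\ge\min f_\theta+c_1\tag{13}$$

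outside the four balls of radius $\eta/4$ about the $t^i$. At $\theta=\theta_*+\eta'$, (13) also holds in the balls about $t^1,t^2,t^3$. At $\theta=\theta_*-\eta'$, it also holds in the ball about $t^0$, because $f_\theta\ge0$ there while $\min f_\theta<0$.

Choose $[b_-,b_+]$ so that $\theta$ runs from $\theta_*+\eta'$ to $\theta_*-\eta'$ without leaving this range.

Give a block type $i$ if $|b_0D(B)/\alpha-t^i|\le\eta/2$, and call it bad if it has no type. Cover the bad values of $D(B)$ by $C\ell^2$ balls of radius $1/\ell$ with bad centers. Lemma 3, (13) and subadditivity give

$$z({\rm bad})\le C\ell^2e^{-c\gamma\ell^3}\le e^{-\ell^{5/2}}.$$

The same bound holds for types $1,2,3$ at $b_-$, and for type $0$ at $b_+$.

A unit shift changes $D(B)$ by $O(1/\ell)$, which is much smaller than $\alpha/b_0$. The type therefore cannot change along a path of translates without passing through a bad one.

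Call an edge of $\ell\mathbb Z^3$ defective if $B+x$ is bad for some site $x$ on it. These translates belong to at most $3\ell$ tilings. If $j$ given edges are defective, then for one of $(\ell+1)^j$ choices of sites, at least $j/(18\ell)$ distinct blocks of a single tiling are bad. The probability of this is at most $e^{-\ell j}$.

By the Peierls estimate, in every limit state any two translates of $B$ have the same type with probability $1-O(e^{-\ell})$. A translate off the coarse lattice is first joined to it by at most $3\ell$ unit shifts.

Let $\pi_i$ be the density of type $i$ blocks in an ergodic component. Averaging over pairs of blocks gives $\mathbb E\sum\pi_i^2\ge1-O(e^{-\ell})$. Outside components of total weight $o(1)$, some $\pi_i$ therefore exceeds $1-e^{-\ell/2}$. Since $D=\langle D(B)\rangle$, such a component has type $i$. This proves (a).

On each torus, the probability that $B$ has type $0$ is continuous in $b$. It is close to $1$ at $b_-$ and close to $0$ at $b_+$. Choose $b_L$ where it equals $\frac12$, and pass to a subsequence along which $b_L\to b_c$ and the measures converge.

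In the limit state, type $0$ has weight $\frac12+o(1)$. By cubic symmetry each other type has weight $\frac16+o(1)$. This proves (b). ∎

# 6 Conclusions

We have proved that the two parameter model has first order transitions at both ends of its antiferromagnetic region.

For O(3), and for every $N\ge2$, stripe and ferromagnetic bond order meet at a single low temperature transition. There $E_1$ jumps by $2/3-o(1)$.

For large $N$ near the FCC axis, the transition occurs at $-\beta_2=(1+o(1))Nb_0/2$, which is of order $N\log^2N$. There the anisotropy jumps by approximately $(\alpha/b_0)\,s_*(2,-1,-1)$, which is of order $1/\log N$. The mechanism is the convex term $U$, combined with the cubic invariant of the three stripe directions.

Both theorems concern bond correlations and do not assert magnetic long range order. Theorem 2 gives coexistence and an order parameter jump, but does not determine the latent heat. It shows that the type $0$ state is isotropic only up to an arbitrarily small fraction of the jump. The transition out of the paramagnet for $N=3$, the exact FCC point and the fully frustrated model remain open.
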